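\documentclass{article}

\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Obs}{\mathsf{Obs}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\Prefs}{\mathsf{Prefs}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\uMP}{\underline{\mathsf{MP}}}
\newcommand{\oMP}{\overline{\mathsf{MP}}}

\begin{document}

\title{A Short Proof of Determinacy for\\
Mean-payoff Games with Partial Observation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a mean-payoff game with partial observation, one player must keep the
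long-run average weight non-negative on every path compatible with what she
sees. Hunter, Pauly, P\'erez and Raskin proved that these games are determined
when both players use observation-based strategies. The difficulty is to show
that the winning condition is Borel, for which they use Ramsey's theorem
repeatedly, together with the theory of B\"uchi automata. We prove this in about
a page, from the pigeonhole principle and K\"onig's lemma. The argument lowers
the bound on the Borel class from $\Sigma^0_4$ to the optimal $\Sigma^0_3$, so
Davis's elementary determinacy theorem can take the place of Martin's. We also
give a short proof of their theorem on transferring strategies from a
cycle-forming game.
\end{abstract}

\section{Introduction}
A mean-payoff game (MPG) is played forever on a finite weighted graph. Eve wants
the long-run average of the weights to be non-negative, and Adam wants it to be
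negative. When both players see the current state, one of them has a positional
winning strategy~\cite{em79}. When Eve sees only an \emph{observation}, that is,
a set containing the current state, she may need infinite memory, and it is
undecidable whether she can win~\cite{ddgrt10,hppr18}. Determinacy fails too, if
Adam's strategy has to name the states he moves to.

Hunter, Pauly, P\'erez and Raskin~\cite[Theorem~2]{hppr18} showed that
determinacy is restored if Adam's strategy names only observations. They call
this \emph{observable determinacy}. The game on observations has perfect
information, but Adam's goal is that \emph{there exists} a compatible path of
negative mean payoff. On the face of it this condition is only analytic, and
analytic determinacy is not provable in ZFC. The task is to remove the
quantifier over infinite paths.

Following the treatment of parity objectives in~\cite{cd10}, the proof
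in~\cite{hppr18} describes Adam's goal by a non-deterministic automaton. For
games defined with $\limsup$, it then applies Ramsey's theorem infinitely many
times to combine a sequence of runs into one. For games defined with $\liminf$,
it applies Ramsey's theorem again, encodes the runs in a family of graphs at
geometrically growing time scales, reads these graphs with a B\"uchi automaton,
and invokes the fact that $\omega$-regular languages are Borel. Both cases give
a $\Sigma^0_4$ set, and Martin's theorem~\cite{martin75} finishes the proof. We
know of no other proof. Later work on non-deterministic mean-payoff automata
establishes their measurability~\cite{mo20}, or mentions Borelness as a missing
ingredient~\cite{bl21}.

Our proof works directly with the paths of a single play. The $\limsup$ case is
just K\"onig's lemma. For the $\liminf$ case, say that two vertices of the
unfolded play \emph{merge} if at some later time they reach the same set of
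states. This equivalence relation has finitely many classes, so a path whose
average dips infinitely often does so infinitely often within one class.
Conversely, dips within one class can be spliced into a single path. Since dips
and merges are both seen in finite time, the quantifier over infinite paths
disappears.

The idea of merging is classical. It comes from McNaughton's determinization of
automata on infinite words~\cite{mcnaughton66} and its later
treatments~\cite{choueka74,thomas81}. Our contribution is to notice that the
unweighted merging relation suffices for mean payoff, because the cost of a
splice is bounded before the next dip is chosen. We use no theorem about
automata and no result of~\cite{hppr18}. Determinacy then follows from the
theorem of Davis~\cite{davis64} on $\Sigma^0_3$ games. We recall his short proof
in the appendix, so that the whole argument can be checked from first
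principles. Table~\ref{table:results} compares the two proofs.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
& Hunter et al.~\cite{hppr18} & This paper \\
\hline\hline
Limsup games & $\Sigma^0_4$: iterated Ramsey, K\"onig's lemma
	& $\Sigma^0_2$: K\"onig's lemma \\
\hline
Liminf games & $\Sigma^0_4$: Ramsey, B\"uchi automata
	& $\Sigma^0_3$: pigeonhole principle \\
\hline
Determinacy & Martin's theorem & Davis's theorem \\
\hline
\end{tabular}
\caption{Borel class obtained for Adam's winning plays, and the tools used.}
\label{table:results}
\end{center}
\end{table}

Section~\ref{sec:transfer} is independent of the determinacy proof. It shortens
the proof of the strategy transfer theorem~\cite[Theorem~4]{hppr18}, on which
the decidable classes of that paper rest. We do not revisit its undecidability
and complexity results.

\section{Preliminaries}
We follow the definitions of~\cite{hppr18}, but allow real weights.

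\paragraph*{Mean-payoff games}
An \emph{MPG with partial observation} $G = (Q,q_I,\Sigma,\Delta,w,\Obs)$
consists of finite sets $Q$ of states and $\Sigma$ of actions, an initial state
$q_I$, transitions $\Delta \subseteq Q \times \Sigma \times Q$, weights
$w : \Delta \to \mathbb{R}$, and a partition $\Obs$ of $Q$ into observations.
Every state has an outgoing transition for every action. Let $W$ be the largest
absolute value of a weight, and let $\post_\sigma(s)$ be the set of states
reached from $s \subseteq Q$ by a $\sigma$-transition. The game has
\emph{limited observation} if $\{q_I\} \in \Obs$ and $\post_\sigma(o)$ is a
union of observations for all $o \in \Obs$ and $\sigma \in \Sigma$.

\paragraph*{Plays \& strategies}
A \emph{play} is an infinite sequence $\psi = o_0 \sigma_0 o_1 \sigma_1 \dots$
of observations and actions in which $q_I \in o_0$ and each $o_{t+1}$ meets
$\post_{\sigma_t}(o_t)$. Its \emph{prefix} of length $n$ is
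$\psi[..n] = o_0 \sigma_0 \dots o_n$, and $\Prefs(G)$ is the set of all prefixes
of plays. An \emph{observation-based strategy} for Eve chooses $\sigma_n$ given
$\psi[..n]$. One for Adam chooses $o_{n+1}$ given $\psi[..n]$ and $\sigma_n$.
All strategies below are of this kind.

\paragraph*{Concrete paths \& the mean payoff}
For a play or prefix $\psi$, let $\gamma(\psi)$ be the set of \emph{concrete
paths} $\pi = q_0 \sigma_0 q_1 \dots$ of the same length with $q_t \in o_t$ and
$(q_t,\sigma_t,q_{t+1}) \in \Delta$ throughout. We write $w(\pi[..n])$ for the
total weight of the first $n$ transitions and, for infinite $\pi$,
\[
	\uMP(\pi) = \liminf_{n \to \infty} \frac{w(\pi[..n])}{n},
	\qquad
	\oMP(\pi) = \limsup_{n \to \infty} \frac{w(\pi[..n])}{n}.
\]

\paragraph*{Winning an MPG}
In the \emph{liminf game}, Adam wins the play $\psi$ if $\uMP(\pi) < 0$ for some
$\pi \in \gamma(\psi)$, and Eve wins it otherwise. The \emph{limsup game} uses
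$\oMP$ instead. Any other real threshold reduces to $0$ by shifting the weights.
A strategy is \emph{winning} if its owner wins every play consistent with it,
that is, the outcome against every strategy of the opponent.

\paragraph*{B\"uchi sets}
For an arbitrary $F \subseteq \Prefs(G)$, the \emph{B\"uchi set} $\Inf(F)$
consists of the plays with infinitely many prefixes in $F$. It is a countable
intersection of open sets, so a countable union of B\"uchi sets is $\Sigma^0_3$.

\section{Observable Determinacy}\label{sec:det}
The following theorem is stated in~\cite{hppr18} for games with limited
observation. Our proof does not use that hypothesis.

\begin{theorem}[Observable determinacy]\label{thm:det}
	Let $G$ be an MPG with partial observation. In both the liminf game and
	the limsup game on $G$, exactly one player has a winning
	observation-based strategy.
\end{theorem}

We obtain it from the next two statements. The first is $\Sigma^0_3$
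determinacy, a special case of the theorem of Martin used in~\cite{hppr18}; see
Appendix~\ref{app:davis} for its proof.

\begin{theorem}[Davis~\cite{davis64}]\label{thm:davis}
	Let $A$ be a countable union of B\"uchi sets. Either Adam has a strategy
	whose consistent plays all lie in $A$, or Eve has a strategy whose
	consistent plays all lie outside $A$.
\end{theorem}

\begin{proposition}\label{pro:borel}
	In both the liminf game and the limsup game, the set of plays won by
	Adam is a countable union of B\"uchi sets.
\end{proposition}

Together they give one of the players a winning strategy. The players cannot
both have one, as the two strategies could be played against each other. It
remains to prove Proposition~\ref{pro:borel}.

\subsection{Borelness of losing plays: limsup games}
An infinite concrete path $\pi$ has $\oMP(\pi) < 0$ if and only if there is an
integer $k \ge 1$ such that
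\begin{equation}\label{eq:line}
	w(\pi[..t]) \le k - t/k \qquad \text{for all } t.
\end{equation}
Let $F_k$ be the set of prefixes $\rho$ for which some $\pi \in \gamma(\rho)$
satisfies~\eqref{eq:line} for all $t$ up to its length. By K\"onig's lemma,
$\psi \in \Inf(F_k)$ if and only if some $\pi \in \gamma(\psi)$
satisfies~\eqref{eq:line}. Hence Adam wins exactly the plays in
$\bigcup_k \Inf(F_k)$.

\subsection{Borelness of losing plays: liminf games}

\paragraph*{The unfolding of a play}
Fix a play $\psi = o_0 \sigma_0 o_1 \dots$. A \emph{vertex} is a pair
$u = (q,t)$ such that some path in $\gamma(\psi[..t])$ ends in $q$. Its
\emph{level} is $|u| = t$. Vertices $(p,t)$ and $(q,t+1)$ are joined by an edge
of weight $w(p,\sigma_t,q)$ whenever $(p,\sigma_t,q) \in \Delta$. Every vertex
is reachable from level $0$, and the infinite paths from level $0$ are the
elements of $\gamma(\psi)$.

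\paragraph*{Merging vertices}
For $t \ge |u|$, let $R_t(u)$ be the set of vertices of level $t$ reachable from
$u$. We say that $u$ and $v$ \emph{merge}, and write $u \sim v$, if
$R_t(u) = R_t(v)$ for some $t \ge |u|,|v|$. The equality then holds for all
larger $t$, so $\sim$ is an equivalence relation. It has at most $2^{|Q|}$
classes: among any $2^{|Q|}+1$ vertices, two have the same set $R_t$, where $t$
is the largest of their levels.

\begin{definition}
	Let $v$ be a vertex and $k \ge 1$ an integer. A \emph{$(v,k)$-dip} is a
	vertex $u \sim v$ that is reached from $v$ by a path of weight at most
	$-|u|/k$.
\end{definition}

\begin{lemma}\label{lem:dips}
	Some $\pi \in \gamma(\psi)$ has $\uMP(\pi) < 0$ if and only if, for some
	$v$ and $k$, there are infinitely many $(v,k)$-dips.
\end{lemma}
\begin{proof}
	Suppose $\uMP(\pi) < 0$. Choose $k$ such that $w(\pi[..t]) \le -2t/k$
	for infinitely many $t$. Of the vertices that $\pi$ visits at these
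	times, infinitely many lie in one class. Let $v$ be the first of them.
	For each later one $u$, the part of $\pi$ from $v$ to $u$ has weight at
	most $-2|u|/k + W|v|$. So $u$ is a $(v,k)$-dip as soon as
	$|u| \ge kW|v|$.

	Conversely, suppose there are infinitely many $(v,k)$-dips. We claim
	that every path $P$ from level $0$ to a vertex $u \sim v$ can be
	properly extended to a path $P'$ that ends at a vertex $u' \sim v$ and
	has average weight at most $-1/(2k)$. Starting from any path to $v$ and
	applying the claim repeatedly gives $\pi \in \gamma(\psi)$ with
	$\uMP(\pi) \le -1/(2k)$.

	To prove the claim, first choose $t$ with $R_t(u) = R_t(v)$. Then choose
	a $(v,k)$-dip $u'$ with $|u'| > \max\{t, 4kWt\}$, and a path $D$ from
	$v$ to $u'$ of weight at most $-|u'|/k$. The vertex $x$ of $D$ at level
	$t$ lies in $R_t(v) = R_t(u)$. Let $P'$ follow $P$ to $u$, then any path
	to $x$, and then $D$ to $u'$. The part of $P'$ before $x$ has weight at
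	most $Wt$, and the part of $D$ before $x$ has weight at least $-Wt$.
	Therefore
	\[
		w(P') \le w(D) + 2Wt \le -\frac{|u'|}{k} + 2Wt
		\le -\frac{|u'|}{2k}. \qedhere
	\]
\end{proof}

\paragraph*{Counting dips}
Fix $v \in Q \times \mathbb{N}$ and $k \ge 1$. Call a $(v,k)$-dip $u$
\emph{confirmed at time $n$} if $n \ge |u|$ and $R_n(u) = R_n(v)$. (If $v$ is
not a vertex for the play in question, there are no dips.) The set of dips
confirmed at time $n$ is finite and depends only on $\psi[..n]$. Every dip is
eventually confirmed and then stays confirmed. So if $F_{v,k}$ is the set of
prefixes at whose last step a new $(v,k)$-dip is confirmed, then
$\Inf(F_{v,k})$ is the set of plays with infinitely many $(v,k)$-dips. By
Lemma~\ref{lem:dips}, Adam wins exactly the plays in
$\bigcup_{v,k} \Inf(F_{v,k})$. This proves Proposition~\ref{pro:borel}, and with
it Theorem~\ref{thm:det}. \qed

\begin{remark}
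	The sets $F_k$ are closed under taking prefixes, so each $\Inf(F_k)$ is
	closed and Adam's set in a limsup game is $\Sigma^0_2$. Neither this
	bound nor $\Sigma^0_3$ for liminf games can be lowered. Take one state
	and two actions, of weights $0$ and $-1$. Eve wins the liminf game when
	the second action has density zero, which is a $\Pi^0_3$-complete
	condition~\cite{kl94}. In the limsup game both players' sets are dense
	and Eve's is $\Pi^0_2$, so by Baire's theorem Adam's is not $\Pi^0_2$.
\end{remark}

\section{Strategy Transfer}\label{sec:transfer}
In this section $G$ has limited observation. We first recall the cycle-forming
game of~\cite[Section~5]{hppr18}.

\paragraph*{Belief functions}
A \emph{belief function} is a map $f$ from an observation, denoted $\supp(f)$,
to $\mathbb{R} \cup \{+\infty\}$. We write $f \preceq_k g$ if the supports agree
and $f + k \le g$ pointwise. We call $g$ a \emph{$\sigma$-successor} of $f$ if
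$\supp(g) \subseteq \post_\sigma(\supp(f))$ and each value $g(q)$ is either
$+\infty$ or
\[
	\min\{ f(p) + w(p,\sigma,q) \mid p \in \supp(f),\
	(p,\sigma,q) \in \Delta \}.
\]
The successor is \emph{proper} if every value equals this minimum.

\paragraph*{The reachability game}
The game $\Gamma$ starts from the function $f_0 : q_I \mapsto 0$. In each round
Eve picks an action $\sigma_t$ and Adam picks a $\sigma_t$-successor $f_{t+1}$
of $f_t$. The game stops at the first $n$ for which there is $i < n$ such that
\begin{itemize}[nolistsep]
	\item $f_i \preceq_0 f_n$, in which case Eve wins; or
	\item $f_n \preceq_1 f_i$ and $f_i$ has a finite value, in which case
		Adam wins.
\end{itemize}
Nobody wins if the game does not stop.

\begin{theorem}[Strategy transfer]\label{thm:transfer}
	A player who has a winning strategy in $\Gamma$ has a finite-memory
	observation-based strategy that wins both the liminf game and the limsup
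	game on $G$.
\end{theorem}

The strategies are those of~\cite{hppr18}, which erase cycles as in~\cite{em79}.
We shorten only the verification, by treating the functions held in memory as
potentials, in the manner of energy progress measures~\cite{bcdgr11}.

\begin{proof}
	Consider the tree of all histories of $\Gamma$ consistent with the
	winning strategy. If the strategy is Eve's, keep only the histories in
	which all successors are proper. The tree is finitely branching and has
	no infinite branch, so it is finite, say of depth $N$. Redirect the edge
	into each leaf $f_0 \dots f_n$ to an ancestor $f_0 \dots f_i$ that
	witnesses the win, and call it a \emph{back edge}.

	The resulting graph on the inner nodes is a finite-memory strategy in
	$G$. For Eve, each node prescribes an action and has one edge for each
	observation that can follow. For Adam, each node has one edge for each
	action, and this edge prescribes the next observation. A consistent play
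	$\psi = o_0 \sigma_0 \dots$ traces a walk in the graph. Let $g_t$ be the
	last function of the node reached at time $t$, so that
	$\supp(g_t) = o_t$ and $g_0(q_I) = 0$. Let $C$ bound the absolute values
	of all finite function values in the tree.

	\emph{Eve's strategy.} All values are finite, and $g_{t+1} \preceq_0 h$
	for a proper $\sigma_t$-successor $h$ of $g_t$. Hence every
	$\pi = q_0 \sigma_0 q_1 \dots \in \gamma(\psi)$ satisfies
	$g_{t+1}(q_{t+1}) \le g_t(q_t) + w(q_t,\sigma_t,q_{t+1})$ for all $t$.
	Summing gives $w(\pi[..n]) \ge -C$, so
	$\oMP(\pi) \ge \uMP(\pi) \ge 0$.

	\emph{Adam's strategy.} Every $g_t$ has a finite value. Otherwise all
	functions below its node in the tree would be identically $+\infty$, and
	the leaves there would not be won by Adam. Let $b_t = 1$ if step $t$
	uses a back edge, and $b_t = 0$ if not. Then $h \preceq_{b_t} g_{t+1}$
	for a $\sigma_t$-successor $h$ of $g_t$. So for every $q$ with
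	$g_{t+1}(q)$ finite there is a transition $(p,\sigma_t,q)$ with
	$p \in o_t$ and
	\begin{equation}\label{eq:potential}
		g_t(p) + w(p,\sigma_t,q) \le g_{t+1}(q) - b_t < +\infty.
	\end{equation}
	In particular $g_t(p)$ is finite. Going backwards from any time to time
	$0$ gives arbitrarily long concrete paths whose steps all
	satisfy~\eqref{eq:potential}. By K\"onig's lemma there is an infinite
	one, $\pi \in \gamma(\psi)$. Any $N$ consecutive steps include a back
	edge, so summing gives $w(\pi[..n]) \le C - \lfloor n/N \rfloor$. Thus
	$\uMP(\pi) \le \oMP(\pi) \le -1/N$.
\end{proof}

\appendix
\section{Proof of Davis's Theorem}\label{app:davis}
The argument below is due to Davis~\cite{davis64}; see also~\cite{hachtman15}.
It makes no use of weights or concrete paths. Let
$A = \bigcup_{i \in \mathbb{N}} \Inf(F_i)$.

A \emph{quasi-strategy} $S$ assigns a non-empty set of actions to every prefix.
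Inclusion of quasi-strategies is pointwise. Let $(S,\rho)$ be the game continued
from the prefix $\rho$ with Eve confined to $S$. Adam \emph{forces} a set of
plays $B$ in $(S,\rho)$ if he has a strategy there whose plays all lie in $B$.
We call $S$ \emph{safe at $\rho$} if he does not force $A$ in $(S,\rho)$.

\begin{lemma}\label{lem:prune}
	If Adam does not force $B$ in $(S,\rho)$, then there is $S' \subseteq S$
	such that he does not force $B$ in $(S',\tau)$ for any $\tau$ reachable
	in $(S',\rho)$, including $\rho$ itself.
\end{lemma}
\begin{proof}
	Let $Z$ be the set of $\tau$ such that Adam does not force $B$ in
	$(S,\tau)$. At each $\tau \in Z$, delete the actions that allow him to
	leave $Z$ with his reply. Some action remains, since otherwise he would
	force $B$ from $\tau$. Call the result $S'$. Plays of $S'$ that start in
	$Z$ stay in $Z$. If Adam forced $B$ in $(S',\tau)$ for some
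	$\tau \in Z$, he would also force it in $(S,\tau)$: should Eve ever use
	a deleted action, he leaves $Z$ and forces $B$ from there.
\end{proof}

\begin{lemma}\label{lem:avoid}
	If $S$ is safe at $\rho$ and $\Inf(F) \subseteq A$, then some
	$S' \subseteq S$ is safe at $\rho$ and has no play from $\rho$ in
	$\Inf(F)$.
\end{lemma}
\begin{proof}
	Call $\tau$ \emph{good} if some $S_\tau \subseteq S$ is safe at $\tau$
	and has no play from $\tau$ in $\Inf(F)$, and \emph{bad} otherwise. Let
	$X_\tau$ be the set of bad proper extensions of $\tau$ that lie in $F$.
	Let $B_\tau$ be the set of plays that lie in $A$ or have a prefix in
	$X_\tau$. We claim that if $\tau$ is bad, then Adam forces $B_\tau$ in
	$(S,\tau)$.

	Suppose he does not, and let $U \subseteq S$ be given by
	Lemma~\ref{lem:prune} for $B_\tau$. No element of $X_\tau$ is reachable
	in $(U,\tau)$, since from there Adam forces $B_\tau$ trivially. Let $T$
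	follow $U$ from $\tau$ until the play first reaches a proper extension
	$\tau' \in F$. This $\tau'$ is good, and from there on $T$ follows
	$S_{\tau'}$. No play of $(T,\tau)$ lies in $\Inf(F)$. A strategy forcing
	$A$ in $(T,\tau)$ could never allow such a $\tau'$ to be reached,
	because $S_{\tau'}$ is safe at $\tau'$. It would therefore force
	$A \subseteq B_\tau$ in $(U,\tau)$, which is impossible. So $T$ is safe
	at $\tau$, and $\tau$ is good. This proves the claim.

	Now suppose $\rho$ is bad. Adam plays to force $B_\rho$. If he reaches
	some $\tau \in X_\rho$, he switches to forcing $B_\tau$, and so on. With
	finitely many switches the play lies in $A$. With infinitely many it
	lies in $\Inf(F) \subseteq A$. This contradicts the safety of $S$ at
	$\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:davis}]
	Suppose Adam cannot force $A$, so that the quasi-strategy $S_0$ allowing
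	all actions is safe at the initial prefix $\rho_0$. In round $i$, Eve
	holds a quasi-strategy $S_i$ that is safe at the current prefix
	$\rho_i$. She applies Lemma~\ref{lem:avoid} with $F = F_i$, and then
	Lemma~\ref{lem:prune} with $B = A$. This gives $S_{i+1} \subseteq S_i$
	that has no play from $\rho_i$ in $\Inf(F_i)$ and is safe at every
	prefix reachable in $(S_{i+1},\rho_i)$. She plays any action of
	$S_{i+1}(\rho_i)$. The quasi-strategies decrease, so the resulting play
	is a play of $(S_{i+1},\rho_i)$ for every $i$. It therefore lies outside
	$A$.
\end{proof}

\end{document}
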